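# Thouless Pumping of Arbitrarily Large Chern Numbers at Logarithmic Cost in Optical Floquet Quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large Chern number is useful only when a sizable gap protects it. Here we prove that in the tight-binding model of an optical quasicrystal, modulating only the phase of the long lattice gives arbitrarily large Chern numbers with gaps that shrink only logarithmically. For any irrational lattice ratio, we construct drives whose quasienergy spectrum consists of three nearly flat belts with Chern numbers $G,-2G,G$. When the belt populations are bounded below, the gaps are at least of order $J/\ln^3|G|$, where $J$ is the tunneling. The required lattice depth is nearly linear in $|G|$. Both the gap and the depth are optimal up to logarithmic factors. We also show that each filled belt pumps a charge equal to its Chern number.

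## I. Introduction

The Chern number of a filled band fixes the charge carried in one cycle of a Thouless pump [1], and the gap sets how fast and how robustly the pump can run. A quasicrystal allows every integer as a gap label [2,3]. However, in the static Aubry-André-Harper (AAH) model with a Diophantine ratio and noncritical coupling, the gaps decay exponentially with the label [4]. Other static models reach large Chern numbers by adding orbitals or longer hoppings [5,6].

Periodic driving is another route [7–9], and Chern numbers $-20,40,-20$ were found numerically in a tilted, driven superlattice [10]. Arbitrarily large invariants have been obtained by increasing a hopping amplitude [11], or by lengthening a spin chain at the price of a proportionally longer adiabatic time [12].

The closest work is by Wan, Li and Song [13], who added a sinusoidal phase modulation to the three-belt quasicrystal pump [14]. They found gaps of order $J$, simulated the pumping of belts with $|C|\le4$, and discussed values up to $|C|=10$. Their resonant gaps are read from an unfolded spectrum whose branches overlap in the Floquet zone. How large a true gap can remain as $C$ grows was left open.

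Here we answer this question up to logarithmic factors, using the Hamiltonian and the control of Ref. [13] with a designed waveform. The drive is a composite pulse sequence in the spirit of inhomogeneous control [15,16]. It uses the Chinese remainder theorem to imprint a harmonic of order $G$ in a time polynomial in $\ln|G|$. All results are analytical.

## II. Optical Quasicrystal and Driven Aubry-André-Harper Model

We set $\hbar$ and the short-lattice spacing to one. The single-particle Hamiltonian is

$$
H(t)=-J\sum_j\big(|j+1\rangle\langle j|+\mathrm{H.c.}\big)+\Delta\sum_j\cos[\theta_j-\chi(t)]\,|j\rangle\langle j| ,
\tag{1}
$$

where $\theta_j=2\pi\alpha j-\phi$ and $\alpha$ is irrational. The pump phase is $\phi$, and the waveform $\chi(t)$ has period $T$. Reference [13] uses $\chi=\gamma\cos\omega t$.

Let $U$ be the evolution over one period. Throughout, a *gap* is an interval of the full quasienergy circle $\mathbb R/(2\pi/T)\mathbb Z$ that contains no spectrum of $U$. A *belt* is the part of the spectrum between two gaps.

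Let $P$ be the projector on a belt, $X$ the position operator, and $\tau$ the trace per site. The belt has population $\tau(P)$ and Chern number

$$
C=2\pi\,\tau\big(P\,[\partial_\phi P,[X,P]]\big)=2\pi\,\tau(Y\,\partial_\phi P),\qquad Y=[P,[P,X]].
\tag{2}
$$

The gap labeling theorem [2,3] states that $C$ is an integer and that

$$
\tau(P)=m+C\alpha,\qquad m\in\mathbb Z .
\tag{3}
$$

Since $\alpha$ is irrational, the population determines $C$.

## III. Large Chern Numbers and Topological Spectrum

**Main result.** Fix an irrational $\alpha$, a flatness tolerance $0<\varepsilon\le1/10$, and $0<\eta<1/4$. There are constants $c_1,c_2>0$, depending only on these three numbers, with the following property. Let $G$ be any integer with

$$
\rho\equiv G\alpha \bmod 1\in[\eta,\tfrac12-\eta],
\tag{4}
$$

and put $\lambda=\ln(3|G|)$. Whenever

$$
\Delta\ge c_1J\,|G|\,\lambda^{11},
\tag{5}
$$

there are a piecewise constant periodic waveform $\chi(t)$ and an energy $E$, with

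$$
c_2J/\lambda^{3}\le E\le 1/T,
\tag{6}
$$

such that the entire quasienergy spectrum lies within $\varepsilon E$ of $-E$, $0$ and $E$. The three belts have

$$
\tau(P)=(\rho,\;1-2\rho,\;\rho),\qquad C=(G,\;-2G,\;G).
\tag{7}
$$

All three gaps are therefore at least $(1-2\varepsilon)E$, and each belt has width at most $2\varepsilon E$. The proof is in Appendices A and B.

Condition (4) only keeps the belts from being nearly empty. For each positive integer $n$, exactly one of $G=\pm n$ has $\rho<1/2$. By equidistribution, a fraction $1-4\eta$ of these labels satisfy Eq. (4).

**Remaining labels.** The other labels are covered at the cost of a higher power of the logarithm. For any $G\neq0$ with $\rho<1/2$, put $\eta=\min(\rho,\frac12-\rho)$ and $\Lambda=\ln(3|G|/\eta)$. The same conclusions hold with Eqs. (5) and (6) replaced by

$$
\Delta\ge c_1J\,(|G|/\eta)\,\Lambda^{k},\qquad c_2J/\Lambda^{k}\le E\le 1/T .
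\tag{8}
$$

Here $k$ is an absolute constant, and $c_1,c_2$ depend only on $\alpha$ and $\varepsilon$ (see Appendix B 5). For the ratio $\alpha=\sqrt2/2$ of Ref. [13], one has $\eta\ge1/(8|G|)$. Thus *every* value of $|G|$ is reached with a gap of $J$ divided by a fixed power of $\lambda$.

**Optimality.** For any waveform, a belt bounded by two distinct gaps of width at least $g$ obeys

$$
g\le4J,\qquad |C|\le 64\pi\,J\Delta/g^2 .
\tag{9}
$$

These elementary estimates are derived in Appendix C 1; the second is a Floquet relative of known static gap bounds [17]. The first shows that Eq. (6) is optimal up to $\lambda^3$. The second shows that such a gap requires $\Delta\gtrsim J|G|/\lambda^6$. Up to logarithms, the largest Chern number compatible with a gap of order $J$ is therefore $\Delta/J$.

## IV. Floquet Quasicrystal

The drive simulates a Hamiltonian with exactly flat belts. On the bond $(j,j+1)$, let $\sigma^j_{x,y,z}$ be the Pauli matrices with $|j\rangle$ as spin up. Appendix A constructs functions $F$ and $v$ for which

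$$
H_*=\sum_j\big[F(G\theta_j)\,\sigma_x^j+v(G\theta_j)\,\sigma_z^j\big]
\tag{10}
$$

has eigenvalues $-1,0,1$ with the populations in Eq. (7). The difficulty is that $H_*$ contains harmonics $e^{iL\theta}$ with $L$ of order $G$, while the long lattice supplies only the first harmonic.

### A. Time-averaged regime

For a function $f$ on the circle, define the tunneling operator

$$
A[f]=\sum_jf(\theta_j)|j+1\rangle\langle j|+\mathrm{H.c.}
=\sum_j\big[\mathrm{Re}f(\theta_j)\,\sigma^j_x+\mathrm{Im}f(\theta_j)\,\sigma^j_y\big].
\tag{11}
$$

Holding $\chi$ fixed for a short time kicks the atoms with the long lattice. Between two opposite kicks, the tunneling becomes $-JA[e^{iK\cos(\theta-\zeta)}]$, with $K$ and $\zeta$ freely chosen. Averaging such steps gives

$$
f(\theta)=\sum_m\mu_m\,e^{iK_m\cos(\theta-\zeta_m)} .
\tag{12}
$$

We call $\sum_m|\mu_m|$ the *mass* of this expansion. It measures the tunneling time needed, in units of $1/J$.

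The $L$th Fourier coefficient of each exponential has modulus $|\mathcal J_L(K_m)|\le0.68|L|^{-1/3}$ [18], where $\mathcal J_L$ is the Bessel function. Building $e^{iL\theta}$ by averaging alone therefore takes a time of at least order $|L|^{1/3}/J$.

### B. Composite regime

We avoid this power law by generating the *phase* of the harmonic instead. A tunneling amplitude supported on a short arc of $\theta$ cuts the chain into isolated double wells. On each well, a rotation by an angle $h(\theta)$ gives

$$
e^{\mp ih\sigma_y/2}\,\sigma_x\,e^{\pm ih\sigma_y/2}=\cos h\,\sigma_x\mp\sin h\,\sigma_z .
\tag{13}
$$

The cost is set by the mass of $h$, and $h$ has to equal $L\theta$ only modulo $2\pi$.

To exploit this, we discretize $y=\sin(\theta-\zeta)$ as $y\approx n/N$, with $N$ of order $|G|$. Periodic functions of $n$ with short periods have small mass, since a single kick produces $e^{iKy}$ for any $K$. The angle $L\arcsin y/2\pi$ is close to $Z(n)/M$, where $Z$ is an integer polynomial and $M$ is the product of all primes up to $O(\lambda^2)$. The Chinese remainder theorem gives

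$$
\frac{Z(n)}{M}\equiv\sum_{p|M}r_p(n)\pmod 1,\qquad r_p(n+p)=r_p(n),\qquad 0\le r_p<1 .
\tag{14}
$$

Each term has mass $O(\sqrt p)$, so their sum has mass $O(\lambda^3)$. The splitting of a large computation into small prime moduli is borrowed from parallel arithmetic [19]. Two staggered grids take care of the values of $y$ between grid points. The result is $U\approx e^{-isH_*}$, with $s$ independent of $G$ and $T=O(\lambda^3/J)$.

## V. Topological Transport

Fill one belt with noninteracting fermions, and advance $\phi$ by $2\pi/n_{\rm p}$ after each Floquet period, as in Refs. [7,10]. After $n_{\rm p}$ periods, the total displacement per lattice site is

$$
Q=C+O(1/n_{\rm p}),
\tag{15}
$$

where the implied constant depends on the drive (see Appendix C 2). In the adiabatic limit, atoms in the outer belts move on average $G/\rho$ sites per cycle, and atoms in the central belt move $-2G/(1-2\rho)$ sites.

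The gaps are true gaps of $U$, so Eq. (15) improves without limit as the pump is slowed. No upper limit on the cycle time is needed to keep smaller gaps unresolved. The gaps also survive any $T$-periodic perturbation of $H(t)$ whose norm is less than half their width.

## VI. Conclusion

Phase modulation of an AAH quasicrystal produces nearly flat belts with arbitrarily large Chern numbers, protected by gaps within a logarithmic factor of the tunneling. Under the mapping used in Ref. [13], the same result holds for an anisotropic Harper-Hofstadter lattice with hoppings $J$ and $\Delta/2$ in a uniform ac electric field.

The result is asymptotic and concerns the single-band model (1). The waveform is far more complex than a single tone, the kicks need a relative accuracy of roughly $1/|G|$, and the constants are not optimized. We do not claim an advantage at the value $\Delta/J=25$ simulated in Ref. [13]. Whether the logarithms can be removed remains open.

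## APPENDIX A: FLAT-BELT HAMILTONIAN

The construction adapts the Powers-Rieffel projection [20]. Put $\kappa=2\pi\rho$ and $w=2\pi\eta$, so that $w\le\kappa$ and $\kappa+w\le\pi$. Define the $2\pi$-periodic function

$$
b(x)=\begin{cases}
\sin(\pi x/2w), & 0\le x\le w,\\
1, & w\le x\le\kappa,\\
\cos[\pi(x-\kappa)/2w], & \kappa\le x\le\kappa+w,\\
0, & \kappa+w\le x\le2\pi .
\end{cases}
\tag{A1}
$$

The phases $x_j=G\theta_j$ advance by $\kappa$ per site, modulo $2\pi$. In each turn around the circle they visit $(0,\kappa+w)$ once or twice. A single visit has $b=1$, and a double visit gives the sine and cosine of one angle. The nonzero values $b(x_j)$ thus form runs of length one or two, separated by zeros. Each run has $\sum b^2=1$, and the runs have density $\rho$.

*Even $G$.* Take $F=b$ and $v=0$. Each run couples two or three sites, with eigenvalues $\{\pm1\}$ or $\{0,\pm1\}$. All other sites have energy zero.

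*Odd $G$.* Each run defines a unit vector with components $b(x_j)$. Let $P_-$ project on these vectors. Define $P_+$ in the same way from $(-1)^jb(x_j+\pi)$. Since $b(x)b(x+\pi)=0$, the two projectors are orthogonal. Take $H_*=P_+-P_-$.

This operator has the form (10), with $F(x+\pi)=F(x)$, $v(x+\pi)=-v(x)$ and

$$
(F,v)=\begin{cases}
\big(-\tfrac12\sin\frac{\pi x}{w},\ \tfrac12\cos\frac{\pi x}{w}\big), & 0\le x\le w,\\
(0,-\tfrac12), & w\le x\le\pi .
\end{cases}
\tag{A2}
$$

Indeed, substitution on the four intervals of Eq. (A1) gives

$$
F(x)=-b(x)b(x+\kappa)-b(x+\pi)b(x+\pi+\kappa),\qquad
v(x)-v(x-\kappa)=b(x+\pi)^2-b(x)^2 ,
$$

which are the off-diagonal and diagonal elements of $P_+-P_-$.

For both parities, the eigenvalues $-1,0,1$ have populations $\rho,1-2\rho,\rho$. The functions $F$ and $v$ are bounded by one, have Lipschitz constant $O(1/\eta)$, and have a bounded number of monotone pieces. Under $\theta\to\theta+\pi$, $F(G\theta)$ is unchanged and $v(G\theta)$ changes sign.

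## APPENDIX B: CONSTRUCTION OF THE DRIVE

In Secs. B 1–B 4, implied constants may depend on $\alpha,\varepsilon,\eta$, but not on $G,J,\Delta$. We use the product estimate for Hermitian operators,

$$
\Big\|\prod_me^{iH_m}-e^{i\sum_mH_m}\Big\|\le\sum_{m<m'}\tfrac12\big\|[H_m,H_{m'}]\big\|\le\tfrac12\Big(\sum_m\|H_m\|\Big)^2 .
\tag{B1}
$$

### 1. Elementary gates

Write Eq. (12) as $f=\sum_m\mu_me^{ia_m(\theta)}$, with first harmonics $a_m$ and complex weights $\mu_m$. We call $\max_m|K_m|$ its *amplitude*. Sums of first harmonics are first harmonics, so the mass of a product is at most the product of the masses.

Every smooth function on the circle has finite mass. To see this, extend it to a smooth $2\pi$-periodic function of the two variables $(\cos\theta,\sin\theta)$ and take its Fourier series.

Since $a_m(\theta+\pi)=-a_m(\theta)$, the symmetrized function has real weights:

$$
f^{\rm s}(\theta)\equiv f(\theta)+\overline{f(\theta+\pi)}=\sum_m2\,\mathrm{Re}\,\mu_m\;e^{ia_m(\theta)} .
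\tag{B2}
$$

We call $\exp(iA[f^{\rm s}])$ a *gate*. It is produced in four steps.

(i) Holding $\chi=\zeta$ for a time $t$ gives the kick $e^{-i\Delta t\cos(\theta_j-\zeta)}$, with error at most $2Jt$.

(ii) Alternating $\chi$ between $0$ and $\pi$ in steps $t_0$ gives $e^{iJtA[1]}$ after a time $t$. By Eq. (B1) the error is at most $2J\Delta\,t\,t_0$, which we make as small as needed. Switching off the long lattice has the same effect.

(iii) For a first harmonic $a$ of amplitude $K$, the equation $\Phi(\theta+2\pi\alpha)-\Phi(\theta)=a(\theta)$ has a first-harmonic solution of amplitude $K/(2|\sin\pi\alpha|)$. With $\Phi$ acting as the diagonal operator $\Phi(\theta_j)$, two kicks give

$$
e^{i\Phi}e^{iJtA[1]}e^{-i\Phi}=e^{iJtA[e^{ia}]} .
$$

(iv) Suppose $f^{\rm s}$ has $n_{\rm t}$ terms with positive weights, mass $D$ and amplitude $K$. Apply the terms in turn, each for its weight divided by $n_{\rm r}J$, and repeat $n_{\rm r}$ times. The total tunneling time, kicking time and error then satisfy

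$$
t_{\rm tun}=\frac DJ,\qquad t_{\rm kick}\le\frac{n_{\rm t}n_{\rm r}K}{\Delta|\sin\pi\alpha|},\qquad
\text{error}\le\frac{2D^2}{n_{\rm r}}+2Jt_{\rm kick},
\tag{B3}
$$

apart from the arbitrarily small error in (ii).

Negative weights are removed using $\mathcal J_0(4)\approx-0.397$ and

$$
-1=\frac1{|\mathcal J_0(4)|R}\sum_{m=1}^Re^{4i\cos(\theta-2\pi m/R)}+O(R^{-\infty}),
\tag{B4}
$$

where $O(R^{-\infty})$ decays faster than any power of $R$. This multiplies the mass by less than three.

### 2. Chinese remainder phases

Fix a center $\zeta$, an offset $\xi\in\{0,\frac12\}$, a phase $\delta$, an integer $L=O(|G|)$ and a tolerance $\varepsilon'>0$. Put $y=\sin(\theta-\zeta)$. For an integer $N\ge2$, *plateau $n$* is the set of $\theta$ with $|\theta-\zeta|\le\frac14$ and $|Ny-\xi-n|\le\frac13$.

We construct a real function $h$ of mass $O(\lambda^3)$ such that, on every plateau,

$$
\big|e^{ih(\theta)}-e^{i(L\theta+\delta)}\big|\le\varepsilon' .
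\tag{B5}
$$

On plateau $n$ we have $\theta=\zeta+\arcsin y$ and $|n|\le N$. The point $y_n=(n+\xi)/N$ satisfies $|y_n|\le\frac12$. Three approximations follow.

*Grid.* Replacing $y$ by $y_n$ changes $L\theta$ by at most $|L|/N$. This is below $\varepsilon'/3$ for some $N=O(|G|)$.

*Taylor polynomial.* The Taylor coefficients of $\arcsin$ lie in $[0,1]$, so truncation at degree $d$ costs at most $|L|2^{-d}$. This is below $\varepsilon'/3$ for some $d=O(\lambda)$. Hence $(L\theta+\delta)/2\pi$ is approximated by a real polynomial $\sum_{i\le d}\Theta_in^i$.

*Rounding.* Let $Z_i$ be the integer nearest to $M\Theta_i$, and let $Z(n)=\sum_iZ_in^i$. Replacing the polynomial by $Z(n)/M$ changes the angle by at most $\pi(d+1)N^d/M$. This is below $\varepsilon'/3$ once $\ln M$ exceeds a bound of order $\lambda^2$. Take $M=\prod_{p\le z}p$ over primes. Chebyshev's estimate $\ln M\ge\mathrm{const}\cdot z$ shows that $z=O(\lambda^2)$ suffices.

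The integers $M/p$ have no common factor, so $1/M=\sum_pm_p/p$ for some integers $m_p$. Let $r_p(n)$ be the fractional part of $m_pZ(n)/p$. It has period $p$ because $Z$ has integer coefficients. This proves Eq. (14).

Choose a smooth bump $\beta$ that equals one on $[-\frac13,\frac13]$ and is supported in $(-\frac12,\frac12)$. Define

$$
h(\theta)=2\pi\sum_{p\le z}\sum_{n\in\mathbb Z}r_p(n)\,\beta(Ny-\xi-n).
\tag{B6}
$$

On plateau $n$ this equals $2\pi Z(n)/M$ modulo $2\pi$, which gives Eq. (B5).

To bound the mass, let $\hat r_p(m)=p^{-1}\sum_{n=1}^pr_p(n)e^{-2\pi imn/p}$ and $\hat\beta(\nu)=\int\beta(x)e^{-2\pi i\nu x}dx$. Then

$$
\sum_nr_p(n)\beta(x-n)=\sum_{m\in\mathbb Z}\hat r_p(m)\,\hat\beta(m/p)\,e^{2\pi imx/p}.
\tag{B7}
$$

At $x=N\sin(\theta-\zeta)-\xi$, this is an expansion of the form (12). Parseval's identity and the Cauchy-Schwarz inequality give $\sum_{m=1}^p|\hat r_p(m)|\le\sqrt p$. Since $\hat\beta$ decays rapidly, Eq. (B7) has mass $O(\sqrt p)$. Summing over $p\le z$ gives $O(z^{3/2})=O(\lambda^3)$.

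### 3. Assembly of the Floquet operator

Let $\ell=\min\{\frac14,\frac15\,\mathrm{dist}(2\pi\alpha,\pi\mathbb Z)\}$, which is positive. Choose finitely many smooth $q_i\ge0$, supported in $|\theta-\zeta_i|\le\ell$, with $\sum_iq_i^{\rm s}=1$. Let $\tilde q_i$ be a real smooth cutoff that equals one on this arc and is supported in $|\theta-\zeta_i|\le2\ell$.

Since $4\ell<\mathrm{dist}(2\pi\alpha,\pi\mathbb Z)$, the bonds with $\theta_j$ in the larger arc or in its shift by $\pi$ have no site in common. Gates supported there act on independent double wells. By Eqs. (11) and (B2), a gate on the shifted arc equals its value at $\theta+\pi$ conjugated by $\sigma_x$.

Choose a smooth $1$-periodic $\psi\ge0$, supported within $\frac13$ of the integers, with $\psi(x)+\psi(x-\frac12)=1$. The windows

$$
u_{i\xi}(\theta)=q_i(\theta)\,\psi\big(N\sin(\theta-\zeta_i)-\xi\big)
\tag{B8}
$$

have mass $O(1)$, are supported on the plateaus, and satisfy $\sum_{i,\xi}u^{\rm s}_{i\xi}=1$.

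For a window $u=u_{i\xi}$ and the corresponding $h$ of Eq. (B6), define

$$
W=\exp\big(-iA[(\mathrm i\,\tilde q_ih/2)^{\rm s}]\big),\qquad B_+=WA[u^{\rm s}]W^\dagger,\qquad B_-=W^\dagger A[u^{\rm s}]W ,
$$

where $\mathrm i$ is the imaginary unit. Then $\|B_\pm\|\le1$, and Eq. (13) gives

$$
\begin{aligned}
\tfrac12(B_++B_-)&=\sum_j\big[(u\cos h)(\theta_j)+(u\cos h)(\theta_j+\pi)\big]\sigma_x^j,\\
\tfrac12(B_--B_+)&=\sum_j\big[(u\sin h)(\theta_j)-(u\sin h)(\theta_j+\pi)\big]\sigma_z^j .
\end{aligned}
\tag{B9}
$$

Now sum over the windows and use Eq. (B5). For even $L$, the first line gives $\sum_j\cos(L\theta_j+\delta)\sigma^j_x$. For odd $L$, the second gives $\sum_j\sin(L\theta_j+\delta)\sigma_z^j$. In each case the error is $O(\varepsilon')$.

Next replace $F$ and $v$ by their Fejér means. Their Lipschitz bounds allow an order independent of $G$ that changes $H_*$ by at most $\varepsilon/12$. By the symmetry noted in Appendix A, $F(G\theta)$ contains only even $L$ and $v(G\theta)$ only odd $L$. These are exactly the terms just constructed. For a small enough constant $\varepsilon'$, we obtain

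$$
\Big\|H_*-\sum_{\nu=1}^{\nu_0}\gamma_\nu B_\nu\Big\|\le\frac\varepsilon6,\qquad \sum_\nu|\gamma_\nu|\le\Gamma .
\tag{B10}
$$

Here the $\gamma_\nu$ are real, each $B_\nu$ is one of the operators $B_\pm$, and $\nu_0$ and $\Gamma\ge1$ are bounded independently of $G$.

Set $s=\varepsilon/(3\Gamma^2)$. By Eq. (B1), the product $\prod_\nu e^{-is\gamma_\nu B_\nu}$ differs from $e^{-isH_*}$ by at most $\varepsilon s/3$. Each factor consists of three gates: $W^{\pm1}$, $e^{-is\gamma_\nu A[u^{\rm s}]}$ and $W^{\mp1}$. If each gate is produced with error at most $\varepsilon s/(18\nu_0)$, then

$$
\|U-e^{-isH_*}\|\le\varepsilon s/2 .
\tag{B11}
$$

### 4. Cost, spectrum and labels

We need $O(1)$ gates, each with mass $O(\lambda^3)$ and a constant error tolerance. Truncate the Fourier series of $q_i$, $\tilde q_i$ and $\psi$ at order $R$, truncate Eq. (B7) at $|m|\le pR$, and apply Eq. (B4). The total error is $\lambda^3O(R^{-\infty})$, so some $R=O(\lambda^{1/5})$ suffices.

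A cutoff now has $O(R^2)$ terms, $h$ has $O(z^2R)$ terms, and Eq. (B4) has $R$ terms. Thus Eq. (B3) applies with

$$
n_{\rm t}=O(\lambda^4R^4),\qquad K=O(|G|R),\qquad n_{\rm r}=O(\lambda^6).
$$

The kicking time is $O(|G|\lambda^{11}/\Delta)$. For large enough $c_1$, Eq. (5) makes $Jt_{\rm kick}$ smaller than the required constant. Hence Eq. (B11) holds with $T=O(\lambda^3/J)$, and $E=s/T$ satisfies Eq. (6).

Both operators in Eq. (B11) are unitary. Every spectral point of $U$ therefore lies within distance $\varepsilon s/2$, and so within angle $\varepsilon s$, of $1$ or $e^{\pm is}$. This gives the stated location of the spectrum.

Finally, integrate both resolvents around a circle of radius $s/3$ centered on one of these three points. The resulting projectors $P$ and $P_*$ satisfy

$$
\|P-P_*\|\le\frac{\varepsilon/2}{1/3-\varepsilon/2}<1 .
$$

They are then unitarily equivalent within the algebra of quasiperiodic operators, so $\tau(P)=\tau(P_*)$. Appendix A and Eq. (3) give Eq. (7). ∎

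### 5. Nearly empty belts

We now prove Eq. (8), with implied constants independent of $\eta$. We use Barrington's theorem [21] in the following form. Take a Boolean circuit of fan-in two and depth $d_{\rm c}$, and an element $\mathsf g\ne1$ of the alternating group $A_5$. Then there is a product of $2^{O(d_{\rm c})}$ group elements, each depending on one input bit, that equals $\mathsf g$ when the output is one and the identity otherwise. Its use on a single qubit goes back to Ref. [22].

Apply Sec. B 2 with $L=G$, $\delta=0$ and tolerance $\varepsilon'\eta$. This gives $N=O(|G|/\eta)$ and $z=O(\Lambda^2)$. Round each $r_p(n)$ to $O(\Lambda)$ bits, and let $\bar x_n$ be $2\pi$ times their sum, modulo $2\pi$. On plateau $n$, $\bar x_n$ approximates $G\theta$ within $O(\varepsilon'\eta)$. Hence $F(\bar x_n)$ and $v(\bar x_n)$ approximate $F(G\theta)$ and $v(G\theta)$ within $O(\varepsilon')$.

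Since $F$ and $v$ have boundedly many monotone pieces, each is within $\varepsilon'$ of a combination of $O(1/\varepsilon')$ indicators of arcs, with bounded total coefficient. Let $I(n)\in\{0,1\}$ be one such indicator evaluated at $\bar x_n$. Carry-save addition followed by comparisons computes $I$ from the bits of the $r_p(n)$ in depth $O(\ln\Lambda)$.

Embed $A_5$ in $SO(3)$ as the icosahedral group, with $\mathsf g$ the rotation by $2\pi/5$ about $y$. Barrington's product has $\Lambda^{O(1)}$ factors, and each is periodic in $n$ with some period $p\le z$. Write each factor through Euler angles about $y,x,y$. These angles are bounded $p$-periodic sequences. By Eq. (B7), each factor is therefore produced on the plateaus by three gates of mass $O(\sqrt p)$, with cutoff $\tilde q_i$.

Use the full product as $W$. Then Eq. (B9) holds with $h=2\pi I/5$. Both $1-\cos h$ and $\sin h$ are nonzero constant multiples of $I$, so $B_\pm$ and $A[u^{\rm s}]$ span the required terms. This gives Eq. (B10) with $\nu_0$ and $\Gamma$ independent of $G$ and $\eta$.

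There are now $\Lambda^{O(1)}$ gates, each needed to accuracy $\Lambda^{-O(1)}$. The estimates of Sec. B 4 give $T\le\Lambda^{O(1)}/J$ and $t_{\rm kick}\le N\Lambda^{O(1)}/\Delta$, which proves Eq. (8). ∎

## APPENDIX C: GAP BOUNDS AND PUMPING

### 1. Bounds for any waveform

Lower $J$ continuously to zero. Since $\|\partial_JU\|\le2T$, the quasienergy spectrum moves by at most $2J$. If both gaps exceed $4J$, their midpoints stay outside the spectrum, and $P$ deforms continuously.

At $J=0$, $U$ is a continuous function of $\theta_j$ and has connected spectrum. The deformed projector is then $0$ or $1$. This is impossible for a continuous deformation of a nontrivial projector, so $g\le4J$.

For the second bound, write $P=\sum_nf_nU^n$. Choose the function of the eigenphase so that its derivative is the difference of two unit-area triangles of base $gT$, one in each gap. A centered triangle has nonnegative Fourier coefficients, which sum to its height $2/(gT)$. Hence $\sum_n|nf_n|\le4/(gT)$.

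Duhamel's formula gives $\|\partial_\phi U\|\le\Delta T$ and $\|[X,U]\|\le2JT$. It follows that

$$
\|\partial_\phi P\|\le4\Delta/g,\qquad \|Y\|=\|[X,P]\|\le8J/g .
$$

Inserting these into Eq. (2) completes Eq. (9).

### 2. Quantized pumping

Put $\epsilon=2\pi/n_{\rm p}$. Let $U_n,P_n,Y_n$ denote operators at phase $\phi+n\epsilon$. The state evolves as $\Pi_{n+1}=U_n\Pi_nU_n^\dagger$, with $\Pi_0=P_0$. The displacement per site is

$$
Q=\sum_{n=0}^{n_{\rm p}-1}\tau(\Pi_n\mathcal D_n),\qquad \mathcal D=U^\dagger XU-X .
$$

*Adiabatic estimate.* The operator $\partial_\phi P$ is off-diagonal with respect to $P$, and the spectra of $U$ on $P$ and $1-P$ are disjoint. The Sylvester equation $U\Xi U^\dagger-\Xi=\partial_\phi P$ therefore has a bounded solution $\Xi$ that is smooth in $\phi$. The sequence $P_n+\epsilon\Xi_n$ obeys the evolution equation up to $O(\epsilon^2)$ per step. Thus $\|\Pi_n-P_n\|=O(\epsilon)$ for $n\le n_{\rm p}$.

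Split $\mathcal D=\mathcal D^{\rm d}+(U^\dagger YU-Y)$ into its block-diagonal and off-diagonal parts.

*Diagonal part.* Since there is a gap, $U=e^{-iTH_F}$ with $H_F$ a smooth function of $U$. Then

$$
\tau(P\mathcal D^{\rm d})=-iT\,\tau(P[X,H_F])=-iT\,\tau\big([X,PH_F]-[X,P]H_F\big)=0 .
$$

The first term vanishes because a commutator with $X$ has zero diagonal. The second vanishes because $[X,P]$ is off-diagonal and $H_F$ is block diagonal.

For two projectors, the diagonal blocks of $\Pi-P$ equal those of $(\Pi-P)^2$ up to sign. The diagonal part therefore contributes $O(\epsilon^2)$ per step, and $O(\epsilon)$ in total.

*Off-diagonal part.* Sum by parts and use $\tau(PY)=0$:

$$
\sum_n\tau\big[(\Pi_{n+1}-\Pi_n)Y_n\big]=-2\pi\,\tau(P\,\partial_\phi Y)+O(\epsilon)=2\pi\,\tau(Y\,\partial_\phi P)+O(\epsilon).
$$

By Eq. (2), this proves Eq. (15). ∎

## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

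[2] A. Connes, C. R. Acad. Sci. Paris A **290**, 599 (1980); M. Pimsner and D. Voiculescu, J. Operator Theory **4**, 93 (1980).

[3] J. Bellissard, "Gap labelling theorems for Schrödinger operators," in *From Number Theory to Physics* (Springer, 1992).

[4] M. Leguil, J. You, Z. Zhao, and Q. Zhou, arXiv:1712.04700.

[5] S. Yang, Z.-C. Gu, K. Sun, and S. Das Sarma, arXiv:1205.5792.

[6] C. Arriagada Cortés and V. Juričić, arXiv:2609.31437.

[7] D. Y. H. Ho and J. Gong, Phys. Rev. Lett. **109**, 010601 (2012).

[8] L. Zhou, H. Wang, D. Y. H. Ho, and J. Gong, arXiv:1404.7248.

[9] T.-S. Xiong, J. Gong, and J.-H. An, arXiv:1601.04437.

[10] X. Liu, S. Tan, Q.-h. Wang, L. Zhou, and J. Gong, arXiv:2208.05260.

[11] L. Zhou and J. Gong, arXiv:1804.06407.

[12] A. Tripathi, M. Trif, and T. Posske, arXiv:2604.24851.

[13] S. Wan, Z. Li, and B. Song, "Thouless Pumping of Large Chern Numbers in Optical Floquet Quasicrystals," arXiv:2606.02489.

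[14] E. Gottlob, D. S. Borgnia, R.-J. Slager, and U. Schneider, PRX Quantum **6**, 020359 (2025).

[15] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[16] J. H. Lee, E. Montano, I. H. Deutsch, and P. S. Jessen, arXiv:1306.0603.

[17] Y. Onishi and L. Fu, arXiv:2306.00078.

[18] L. J. Landau, J. London Math. Soc. **61**, 197 (2000).

[19] P. W. Beame, S. A. Cook, and H. J. Hoover, SIAM J. Comput. **15**, 994 (1986).

[20] M. A. Rieffel, Pacific J. Math. **93**, 415 (1981).

[21] D. A. Barrington, J. Comput. Syst. Sci. **38**, 150 (1989).

[22] A. Ambainis, L. J. Schulman, and U. Vazirani, J. ACM **53**, 507 (2006).
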